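\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{procedure}{Procedure}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\per}{\mathrm{per}}

\begin{document}
\title{Bandwidth Loss of Optimal Harmonic Windows Schedules\\ and their Restricted Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A harmonic windows schedule broadcasts $n$ pages on $h$ channels so that page $i$ appears in every $i$ consecutive slots. The largest feasible $n$, denoted by $n(h)$, determines the start-up delay of periodic video broadcasting with equal segments. Counting slots gives $n(h)<e^{h-\gamma}$, where $\gamma$ is Euler's constant. We prove that this bound is asymptotically exact: $n(h)\ge e^{h-\gamma}-e^{6h/7}$ for all large $h$. More generally, we determine how much spare bandwidth guarantees a schedule for an arbitrary set of distinct windows. The answer is $e^{-\Theta(h)}$. Up to logarithmic factors, it becomes $1/h^2$ if every page must stay on one channel, and $1/h$ if every page must also have a constant period. In these two cases the same orders give the relative loss in the number of pages of the harmonic problem.
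\end{abstract}

\section{Introduction}
In windows scheduling, pages are broadcast on $h$ slotted channels, one page per channel and slot. A page with window $w$ must appear at least once in every $w$ consecutive slots. It therefore consumes at least $1/w$ of a channel, and the sum of these fractions, called the density, cannot exceed $h$. The case $h=1$ is the pinwheel problem \cite{holte}.

The windows $1,2,\dots,n$ arise in video broadcasting \cite{juhn,paris}. If a video is cut into $n$ equal segments and segment $i$ has window $i$, then a viewer who receives all channels can start at any slot boundary and play without interruption. The longest wait is $1/n$ of the length of the video. Bar-Noy and Ladner \cite{bl} formulated the search for the largest feasible $n=n(h)$ as the \emph{optimal harmonic windows scheduling problem}. The density bound gives $n(h)<e^{h-\gamma}$. They proved that every instance of density $\rho$ fits on $\rho+O(\log\rho)$ channels, which gives $n(h)\ge e^h/h^{O(1)}$, and they constructed good schedules for individual values of $h$.

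Later work gained efficiency by changing the instance, either by shifting all windows upward \cite{blt} or by grouping pages into blocks \cite{sun}. Long windows are indeed easy: on one channel, density $1-O(m^{-1/2})$ suffices when all windows are at least $m$ \cite{bgt}. The difficulty lies in the short windows. Rounding them to compatible periods wastes a fixed amount of bandwidth, and wasting $\varepsilon$ reduces the number of pages by the factor $e^{-\varepsilon}$. To our knowledge, it has remained open whether $n(h)/e^{h-\gamma}$ tends to $1$.

This paper makes two contributions. First, we prove that the ratio does tend to $1$, with an exponentially small error. The proof applies to any set of distinct windows and shows that a spare bandwidth of $e^{-h/7}$ is enough. We also show that $e^{-4h}$ is not always enough. The method is to serve the short windows with almost no rounding and to hand the irregular set of unused slots to the long windows, for which the irregularity is negligible.

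Second, we determine the price of two common restrictions. If each page is confined to one channel, the relative loss in the number of pages is $h^{-2}$ up to logarithmic factors. If each page must in addition be exactly periodic, as in tree schedules \cite{bl}, it is $h^{-1}$ up to logarithmic factors. Thus all three models attain the harmonic bound asymptotically, but at three different rates.

Section~\ref{sec:prelim} defines the models and recalls a result on long windows. Section~\ref{sec:free} develops two tools for producing and reusing free slots. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Windows schedules}
An \emph{instance} is a finite set of pages, each with a positive integer window. Its \emph{density} $\rho$ is the sum of the reciprocals of the windows. When the windows are distinct, we name a page by its window. Slots are indexed by $\Z$, and a \emph{position} is a pair consisting of a channel and a slot. An \emph{interval} is a set of consecutive slots. Our lower bounds use only the slots $t\ge1$, so all results also hold for one-sided schedules.

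\begin{definition}
A \emph{schedule} assigns at most one page to each position so that a page with window $w$ appears in every interval of length $w$. A schedule is \emph{fixed} if each page uses only one channel. It is \emph{perfect} if it is fixed and the slots of each page form one residue class, whose modulus is called the \emph{period} of the page.
\end{definition}

\begin{example}
The sequences $1,1,1,1,\dots$ and $2,3,2,3,\dots$ form a perfect schedule of the windows $1,2,3$ on two channels. The windows $1,2,3,4$ have density $25/12>2$, so a fourth page cannot be added.
\end{example}

\subsection{The harmonic bound and the bandwidth loss}
Let $n(h)$, $n_\fix(h)$ and $n_\per(h)$ be the largest $n$ for which the windows $1,\dots,n$ have an arbitrary, a fixed and a perfect schedule on $h$ channels, respectively. The harmonic numbers $H_n=\sum_{i\le n}1/i$ satisfy
\begin{equation}\label{eq:harm}
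\ln n+\gamma<H_n<\ln(n+1)+\gamma .
\end{equation}
Since a schedule requires $H_n\le h$, we have $n_\per(h)\le n_\fix(h)\le n(h)<e^{h-\gamma}$.

\begin{definition}
The \emph{relative loss} is $\delta(h)=1-n(h)/e^{h-\gamma}$. The \emph{worst-case bandwidth loss} $\Delta(h)$ is the infimum of those $\varepsilon>0$ for which every instance with distinct windows and density at most $h-\varepsilon$ has a schedule on $h$ channels. The quantities $\delta_\fix,\Delta_\fix$ and $\delta_\per,\Delta_\per$ are defined in the same way for fixed and perfect schedules.
\end{definition}

If $\Delta(h)<\varepsilon$, then \eqref{eq:harm} shows that $\lfloor e^{h-\gamma-\varepsilon}\rfloor-1$ pages can be scheduled. Hence
\begin{equation}\label{eq:dD}
\delta(h)\le\Delta(h)+2e^{\gamma-h},
\end{equation}
and the same inequality holds in the two restricted models.

\begin{remark}
Without the assumption that the windows are distinct, the loss does not vanish. The windows $2,3,M$ have no schedule on one channel for any $M$, and adding $h-1$ pages with window $1$ gives infeasible instances of density arbitrarily close to $h-1/6$. For $h=1$, Kawamura \cite{kawamura} proved that density $5/6$ always suffices.
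\end{remark}

\subsection{Perfect schedules for long windows}
The next lemma is essentially known; see \cite{bgt} for pinwheel schedules and \cite{bnp} for perfectly periodic schedules. We include a proof of the form that we use.

\begin{lemma}\label{lem:tree}
Let $K$ be a positive integer. An instance with all windows at least $K^2$ and with density $\rho\le1-3/K$ has a perfect schedule on one channel. The windows need not be distinct.
\end{lemma}

\begin{proof}
Call the $K$ residue classes modulo $K$ \emph{lanes}. For a page with window $w$, let $j\ge0$ and $q\in\{K,\dots,2K-1\}$ be the integers with $Kq2^j\le w<K(q+1)2^j$. We call $q$ the \emph{type} and $2^{-j}$ the \emph{weight} of the page.

Pages of total weight at most $q$ fit in one lane with periods $Kq2^j$. Indeed, when the weights are added in decreasing order, the partial sums never jump over an integer. So the pages split into $q$ groups of weight at most $1$. Give each group one of the $q$ classes modulo $Kq$ in the lane. By Kraft's inequality, the pages of a group have prefix-free binary words of lengths $j$. Read with the least significant digit first, these words define disjoint residue classes modulo $2^j$ within the class of the group.

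Now go through $q=2K-1,\dots,K$ with an initially empty pool. At stage $q$, add the pages of type $q$ to the pool. As long as the pool has weight at least $q$, remove pages of total weight exactly $q$ and give them a lane. After the last stage, give one more lane to what is left. No page is placed at a stage larger than its type, so no period exceeds its window.

It remains to count the lanes. Define the \emph{size} of a page in the pool at stage $q$ to be $2^{-j}/q$. A page enters with size at most $(K+1)/w$, and each completely filled lane removes size $1$. When we pass from stage $q$ to stage $q-1$, the pool has weight less than $q$, so its size grows by less than $1/(q-1)\le1/K$. This happens $K-1$ times. Hence the number of lanes is at most $(K+1)\rho+2\le K$.
\end{proof}

\section{Reusing free positions}\label{sec:free}
\subsection{Filling a regular set of positions}
Once the short windows have been served, the remaining positions need not follow any simple pattern. We require only that no interval contains too few of them.

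\begin{definition}
Let $r,D\ge0$. A set of positions is \emph{$(r,D)$-regular} if every interval of length $\ell$ contains at least $r\ell-D$ of its positions.
\end{definition}

\begin{lemma}\label{lem:fill}
Any pages with windows at least $W$ and with density at most
\begin{equation}\label{eq:cap}
r-\frac{2(D+1)}{W}-9\sqrt{\frac rW}
\end{equation}
can be scheduled within an $(r,D)$-regular set of positions.
\end{lemma}

\begin{proof}
We may assume that \eqref{eq:cap} is positive. Then $\theta=(D+1)/(rW)<1/2$ and $rW>81$. List the positions in order of time, breaking ties by channel, and regard them as the slots of a single virtual channel. Give a page with window $w$ the virtual window
\[
v=\lfloor rw-D\rfloor\ge(1-\theta)rw .
\]
Every interval of length $w$ contains at least $v$ consecutive virtual slots, so it suffices to schedule the virtual instance.

Let $K=\lfloor\sqrt{rW/2}\rfloor$. Then every $v$ is at least $K^2$, and $3r/K\le9\sqrt{r/W}$. The density of the pages is therefore at most $r-r\theta-3r/K\le r(1-\theta)(1-3/K)$. It follows that the virtual density is at most $1-3/K$, and Lemma~\ref{lem:tree} applies.
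\end{proof}

\subsection{Sharing a channel among nearly equal windows}
Suppose that the windows on a channel agree up to a factor $1+\eta$. Rounding them to a common period can waste a bandwidth of order $\eta^2$. The following procedure wastes only $O(\eta^3)$. Its basic step, serving one page regularly and recursing on the remaining slots, is a familiar device in pinwheel scheduling. What we need is the estimate of its waste.

\begin{procedure}[Nested round-robin]\label{proc:nest}
Let $w_1>w_2>\dots>w_k$ be the windows, and put $p_i=w_i-i+1$ and $Z_0=\Z$. For $i=1,\dots,k$, give page $w_i$ every $p_i$-th element of $Z_{i-1}$, and let $Z_i$ be the set of the remaining elements.
\end{procedure}

\begin{example}
For the windows $5$ and $4$ we have $p_1=5$ and $p_2=3$. Page $5$ takes the slots $0,5,10$ modulo $15$, and page $4$ takes the slots $1,4,8,12$ modulo $15$. The bandwidth used is $7/15$, which exceeds the density by $1/60$. The best perfect schedule uses $1/2$, which exceeds it by $1/20$.
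\end{example}

\begin{lemma}\label{lem:nest}
Suppose that $w_1\le(1+\eta)w_k$ with $0\le\eta\le1/2$. Then Procedure~\ref{proc:nest} gives a schedule on one channel, and the set $Z_k$ of free slots is $(r,k)$-regular for some
\[
r\ge1-\sum_{i=1}^k\frac1{w_i}-2\eta^3 .
\]
\end{lemma}

\begin{proof}
Put $b=w_k$. Since the windows are distinct, $k-1\le\eta b$, and so $p_i\ge b/2>0$. The integers $p_i$ decrease strictly. Hence $p_i\ge2$ for $i<k$, and the procedure is well defined.

Consider two consecutive appearances of page $w_i$. We claim that their distance, counted in steps of $Z_j$, is at most $w_i-j$ for $j=i-1,\dots,0$. For $j=i-1$ the distance is $p_i$. Suppose that the claim holds for some $j\ge1$. The distance in $Z_j$ is then at most $w_j-j=p_j-1$. Two consecutive appearances of page $w_j$ enclose $p_j-1$ elements of $Z_j$, so at most one appearance of page $w_j$ lies between our two slots. Thus the distance in $Z_{j-1}$ is at most $w_i-j+1$. This proves the claim, and the case $j=0$ shows that we have a schedule.

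The set $Z_i$ has asymptotic frequency $r_i=\prod_{j\le i}(1-1/p_j)$. An interval with $m$ elements of $Z_{i-1}$ has at least $(1-1/p_i)m-1$ elements of $Z_i$. By induction, $Z_k$ is $(r_k,k)$-regular.

Page $w_i$ has frequency $f_i=r_{i-1}/p_i$, and $f_i\ge1/w_i\ge1/w_1$ because its gaps are at most $w_i$. Therefore
\[
f_ip_i=1-\sum_{j<i}f_j\le1-\frac{i-1}{w_1},
\qquad\text{whereas}\qquad
\frac{p_i}{w_i}=1-\frac{i-1}{w_i}.
\]
Subtracting, we obtain
\[
f_i-\frac1{w_i}\le\frac{(i-1)(w_1-w_i)}{p_iw_iw_1}\le\frac{2\eta^2}{b}.
\]
The left side vanishes for $i=1$. Summing over the other $k-1\le\eta b$ pages and using $r_k=1-\sum_if_i$ completes the proof.
\end{proof}

\section{Bandwidth loss of optimal schedules and their restricted forms}\label{sec:results}
All theorems in this section hold for every sufficiently large $h$, and $c$ and $C$ denote positive absolute constants.

\subsection{Unrestricted schedules}
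\begin{theorem}\label{thm:upper}
Every instance with distinct windows and density at most $h-e^{-h/7}$ has a schedule on $h$ channels.
\end{theorem}

Together with \eqref{eq:dD}, this determines the asymptotic solution of the optimal harmonic windows scheduling problem.

\begin{corollary}\label{cor:main}
For all sufficiently large $h$,
\[
e^{h-\gamma}-e^{6h/7}\le n(h)<e^{h-\gamma}.
\]
In particular, the least start-up delay of a harmonic windows schedule on $h$ channels is $(1+o(1))e^{\gamma-h}$ times the length of the video.
\end{corollary}

An exponential term in Theorem~\ref{thm:upper} cannot be avoided.

\begin{theorem}\label{thm:lower}
Some instance with distinct windows and density at most $h-e^{-4h}$ has no schedule on $h$ channels. Consequently, $e^{-4h}\le\Delta(h)\le e^{-h/7}$.
\end{theorem}

\subsection{Fixed and perfect schedules}
The schedules behind Theorem~\ref{thm:upper} move pages between channels. The next two theorems show that the harmonic bound can be approached without this freedom, but only at a polynomial rate.

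\begin{theorem}\label{thm:fix}
Both $\delta_\fix(h)$ and $\Delta_\fix(h)$ lie between
\[
\frac{c}{h^2\ln^3h}\qquad\text{and}\qquad\frac{C\ln^3h}{h^2}.
\]
\end{theorem}

\begin{theorem}\label{thm:per}
Both $\delta_\per(h)$ and $\Delta_\per(h)$ lie between
\[
\frac{c}{h\ln^2h}\qquad\text{and}\qquad\frac{C\ln^2h}{h}.
\]
\end{theorem}

Comparing these bounds with Corollary~\ref{cor:main}, we see that $n_\per(h)<n_\fix(h)<n(h)$ for all large $h$, although all three are asymptotic to $e^{h-\gamma}$.

\section{Proofs of Theorems \ref{thm:upper}--\ref{thm:per}}\label{sec:proofs}
We begin with Theorem~\ref{thm:upper}. Each short window is served at almost exactly its required frequency, along a Beatty sequence as in \cite{kawamura}, and the phases are chosen at random.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $W=\lceil e^{0.3h}\rceil$ and $T=\lceil W^{3/2}\rceil$. Call a page \emph{short} if its window is less than $W$. There are fewer than $W$ short pages, and their density $\rho_0$ is at most $0.3h+1$ by \eqref{eq:harm}.

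For a short page $w$, put $f_w=\lceil T/w\rceil/T\le1$ and
\[
B_w=\{t\in\Z:\lfloor(t+1)f_w\rfloor>\lfloor tf_w\rfloor\}.
\]
This set is invariant under translation by $T$ and has frequency $f_w$. Every interval of length $\ell$ contains $\lfloor\ell f_w\rfloor$ or $\lceil\ell f_w\rceil$ of its elements. Since $wf_w\ge1$, any translate of $B_w$ meets every interval of length $w$. We serve page $w$ in the slots $B_w+\phi_w$, where the $\phi_w$ are independent and uniform in $\{0,\dots,T-1\}$. The total frequency $f=\sum_wf_w$ satisfies
\begin{equation}\label{eq:f}
f\le\rho_0+W/T\le\rho_0+W^{-1/2}\le0.3h+2 .
\end{equation}

Let $X(t)$ be the number of short pages served in slot $t$. It is a sum of independent indicator variables and has mean $f$. With $\lambda=10/3$ we have $\mathbb E\lambda^{X(t)}\le e^{(\lambda-1)f}\le e^{0.7h+14/3}$. Since $\ln\lambda>1.2$, Markov's inequality gives
\[
\Pr[X(t)>h]\le e^{14/3}e^{-h/2}.
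\]
The function $X$ has period $T=O(e^{0.45h})$. Hence, with probability $1-o(1)$, we have $X(t)\le h$ for all $t$.

Next, fix an interval $I$ of length $\ell$. The sum $\sum_{t\in I}X(t)$ has mean $f\ell$ and consists of fewer than $W$ independent contributions, one for each page, each confined to a range of length $1$. Put $D=\sqrt{2W\ln T}$. By Hoeffding's inequality \cite{hoeffding},
\[
\Pr\Big[\sum_{t\in I}X(t)>f\ell+D\Big]\le e^{-2D^2/W}=T^{-4}.
\]
Up to translation by multiples of $T$, there are at most $T^2$ intervals of length less than $T$. Moreover, every interval of length $T$ has sum exactly $fT$. Hence, with probability $1-o(1)$, every interval of every length $\ell$ has sum at most $f\ell+D$.

Fix phases with both properties. In each slot, place the short pages on different channels. The free positions then form an $(h-f,D)$-regular set. By Lemma~\ref{lem:fill}, \eqref{eq:f} and $\ln T=O(h)$, they accommodate any pages with windows at least $W$ and density at most
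\[
h-\rho_0-W^{-1/2}-\frac{2(D+1)}W-9\sqrt{\frac hW}
=h-\rho_0-O\big(\sqrt h\,e^{-0.15h}\big).
\]
Since $0.15>1/7$, this exceeds $h-\rho_0-e^{-h/7}$ for large $h$. So all remaining pages fit.
\end{proof}

The lower bounds all rest on one observation. A \emph{short gap} of a page with window $w$ is a pair of consecutive slots in which the page appears and whose distance is less than $w$. Short gaps waste bandwidth, and in their absence a page is rigid.

\begin{lemma}\label{lem:gap}
Consider a schedule on $h$ channels for $m$ pages with distinct windows and density $\rho$.
\begin{enumerate}
\item If $s_w(T)$ is the number of short gaps of page $w$ contained in $[1,T]$, then
\begin{equation}\label{eq:gap}
\sum_w\frac{s_w(T)}{w}\le(h-\rho)T+m .
\end{equation}
\item If an interval $I$ of length at least $w$ contains no short gap of page $w$, then the slots of $I$ in which the page appears are exactly those in one residue class modulo $w$.
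\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that page $w$ appears in $N_w$ slots of $[1,T]$. Together with $0$ and $T+1$, these slots determine $N_w+1$ consecutive differences. Each is at most $w$, and $s_w(T)$ of them are at most $w-1$. Thus $T\le(N_w+1)w-s_w(T)$. Dividing by $w$, summing over the pages and using $\sum_wN_w\le hT$ gives \eqref{eq:gap}.

For the second statement, the page appears among the first $w$ slots of $I$. If it appears at $t\in I$, then it does not appear at any slot of $I$ strictly between $t$ and $t+w$. It must therefore appear at $t+w$ whenever $t+w\in I$.
\end{proof}

To prove Theorem~\ref{thm:lower}, we use a quantitative form of the root-of-unity argument of Mirsky--Newman and Davenport--Rado, which shows that $\Z$ cannot be partitioned into two or more residue classes with distinct moduli.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\sigma=e^{-4h}$ and let $n$ be the largest integer with $H_n\le h-\sigma$. Then $n<e^{h-\gamma}$, and $n\to\infty$ as $h\to\infty$. The number $h-\sigma-H_n$ lies in $[0,1/(n+1))$. By truncating its binary expansion, we can add to the windows $1,\dots,n$ finitely many distinct powers of two, all larger than $n$, so that the density lies in $(h-2\sigma,h-\sigma]$. Suppose that this instance has a schedule.

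Let $p=\lfloor n/2\rfloor+1$, and let $L$ be the least multiple of $p$ that exceeds $n^3$, so that $L\le2n^3$. By \eqref{eq:gap}, the pages $1,\dots,n$ together have at most $2\sigma nT+nm$ short gaps in $[1,T]$, where $m$ is the number of pages. Since
\[
2\sigma nL\le4\sigma n^4<4e^{-4\gamma}<1,
\]
dividing $[1,T]$ into blocks of length $L$, with $T$ large, yields a block $I$ that contains none of these short gaps. By Lemma~\ref{lem:gap}, each page $w\le n$ occupies exactly one residue class modulo $w$ within $I$.

Let $Y(t)\ge0$ be $h$ minus the number of pages $w\le n$ that appear in slot $t$. Page $w$ appears in at least $L/w-1$ slots of $I$, so
\begin{equation}\label{eq:Yup}
\sum_{t\in I}Y(t)\le(h-H_n)L+n .
\end{equation}
Now let $\zeta=e^{2\pi i/p}$. Since $p$ divides $L$, we have $\sum_{t\in I}\zeta^t=0$. The sum of $\zeta^t$ over the slots of page $p$ in $I$ has absolute value $L/p$. No other $w\le n$ is a multiple of $p$, so the corresponding sum for any other page is a geometric sum of absolute value at most $2/|1-\zeta^w|\le p/2$. Therefore
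\begin{equation}\label{eq:Ylow}
\sum_{t\in I}Y(t)\ge\Big|\sum_{t\in I}Y(t)\zeta^t\Big|\ge\frac Lp-\frac{np}2 .
\end{equation}
For large $h$,
\[
\frac1p-(h-H_n)\ge\frac2{n+2}-\frac1{n+1}-\sigma\ge\frac1{2n}
\qquad\text{and}\qquad n+\frac{np}2\le\frac{n^2}2 .
\]
Thus \eqref{eq:Yup} and \eqref{eq:Ylow} give $L\le n^3$, a contradiction.
\end{proof}

We turn to the restricted models. By \eqref{eq:dD}, it suffices to bound $\Delta_\fix$ and $\Delta_\per$ from above and $\delta_\fix$ and $\delta_\per$ from below.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:fix} and \ref{thm:per}]
Consider an instance with distinct windows. Call a page \emph{small} if $w<h^6$, \emph{medium} if $h^6\le w<h^{12}$, and \emph{large} otherwise. Let $\rho_0$ be the density of the small pages, and put $\eta=20(\ln h)/h$, which is at most $1/2$ for large $h$.

Group the small pages according to the value of $\lfloor\log_{1+\eta}w\rfloor$. Since $\ln(1+\eta)\ge\eta\ln2$, there are at most $1+6\ln h/(\eta\ln2)\le h/2$ groups. Give each group its own channel, and call the other channels \emph{empty}.

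We will divide the free positions into \emph{containers}. Each container has a \emph{capacity}, meaning that it can schedule any set of admissible pages whose density does not exceed this number. A container of negative capacity receives no page. Every empty channel is a container, and it admits both medium and large pages. By Lemma~\ref{lem:tree} with $K=h^3$, it has capacity $1-3h^{-3}$ and yields a perfect schedule. The remaining containers, defined below, admit only large pages.

Assign the medium pages first and then the large pages, each to any container that admits it and still has room. The medium pages have density at most $6\ln h+1$, and there are at least $h/2$ empty channels, so all of them are placed. If a large page cannot be placed, then every container has less than $h^{-12}$ of its capacity left. Hence, if there are $N$ containers of total capacity $S$, the assignment succeeds whenever the density of the whole instance is at most
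\begin{equation}\label{eq:pack}
\rho_0+S-Nh^{-12}.
\end{equation}

\emph{Fixed schedules.} Schedule each group $G$ by Procedure~\ref{proc:nest}, and let $\rho_G$ be its density. The free slots of its channel form one container. By Lemma~\ref{lem:nest}, they are $(r,h^6)$-regular with $1-\rho_G-2\eta^3\le r\le1$. By Lemma~\ref{lem:fill} with $W=h^{12}$, we may give this container the capacity $1-\rho_G-2\eta^3-13h^{-6}$. Thus $N=h$ and
\[
S\ge h-\rho_0-h\eta^3-3h^{-2}-13h^{-5}.
\]
By \eqref{eq:pack}, $\Delta_\fix(h)\le h\eta^3+4h^{-2}=O(h^{-2}\ln^3h)$.

\emph{Perfect schedules.} Let a group $G$ have $k$ pages and smallest window $b$. Then $k-1<\eta b$, which implies $k\le b$. Give each page of $G$ its own residue class modulo $b$. The bandwidth used exceeds $\rho_G$ by
\[
\sum_{w\in G}\Big(\frac1b-\frac1w\Big)\le(k-1)\frac\eta b\le\eta^2 .
\]
Each of the other $b-k$ residue classes is a container. In such a class, a large page has the virtual window $\lfloor w/b\rfloor$, which is at least $h^6$ and at least $(1-h^{-6})w/b$. Lemma~\ref{lem:tree} with $K=h^3$ therefore gives the container the capacity $(1-4h^{-3})/b$. A constant period within the class is a constant period in real time, so the resulting schedule is perfect. Here $N\le h^7$ and
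\[
S\ge h-\rho_0-h\eta^2/2-4h^{-2}.
\]
By \eqref{eq:pack}, $\Delta_\per(h)\le h\eta^2/2+5h^{-2}=O(h^{-1}\ln^2h)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:fix} and \ref{thm:per}]
Let $P$ be the $2h$-th prime, so that $P=O(h\ln h)$ by Chebyshev's estimate. Suppose that the windows $1,\dots,n$ have a schedule of the type in question. If $n<P$, then $n\le e^{h-\gamma}/2$ for large $h$ and there is nothing to prove. So we assume that the first $2h$ primes are among the windows.

\emph{Perfect schedules.} Residue classes modulo two different primes intersect. Hence each channel carries at most one prime page whose period equals its window. At least $h$ of the first $2h$ prime pages $p$ therefore have period at most $p-1$, and each of them exceeds its required frequency by at least $1/(p-1)-1/p\ge P^{-2}$. It follows that
\[
h-H_n\ge h/P^2 .
\]

\emph{Fixed schedules.} Pair up the first $2h$ prime pages within each channel. At most one page per channel is left over, so we get at least $h/2$ disjoint pairs. Let $p,q$ be such a pair, and let $I$ be an interval of length $P^2\ge pq$. If $I$ contained no short gap of either page, then by Lemma~\ref{lem:gap} and the Chinese remainder theorem the two pages would occupy the same position somewhere in $I$. Hence $s_p(T)+s_q(T)\ge\lfloor T/P^2\rfloor$. Substituting this into \eqref{eq:gap} and letting $T\to\infty$, we obtain
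\[
h-H_n\ge h/(2P^3).
\]

In both cases we have shown that $H_n\le h-\varepsilon$ for some $\varepsilon\in(0,1]$, of order at least $1/(h\ln^2h)$ and $1/(h^2\ln^3h)$, respectively. By \eqref{eq:harm}, $n<e^{h-\gamma-\varepsilon}\le(1-\varepsilon/2)e^{h-\gamma}$, which proves the two lower bounds.
\end{proof}

\section{Conclusion}\label{sec:concl}
We have shown that $h$ channels carry $(1-o(1))e^{h-\gamma}$ pages in harmonic windows scheduling, so the density bound is asymptotically exact. For arbitrary distinct windows, the worst-case bandwidth loss is $e^{-\Theta(h)}$ in general, $h^{-2+o(1)}$ for fixed schedules, and $h^{-1+o(1)}$ for perfect schedules.

Several finer questions remain. We have not determined the constant in the exponent of $\Delta(h)$, which lies between $1/7$ and $4$, or the logarithmic factors in Theorems~\ref{thm:fix} and \ref{thm:per}. Theorem~\ref{thm:lower} concerns a slightly enlarged harmonic instance and says nothing about $n(h)$ itself, so it is open whether $e^{h-\gamma}-n(h)$ grows exponentially. Finally, our bounds are asymptotic and are not intended to improve the schedules known for small $h$.

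\end{document}
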